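\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\qeddef}{{\quad$\diamondsuit$}}

\begin{document}
\title[Almost spectral convex bodies]{Every almost spectral convex body is polynomially close to a parallelohedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subseteq\R^d$ be a convex body. Suppose that $L^2(K)$ has a weighted tight frame of exponentials of density $(1+\delta)|K|$, or that translates of $K$ pack space with density $(1+\delta)^{-1}$. We prove that $K$ differs from a parallelohedron by a set of relative volume at most $C\delta^\alpha$, where $C$ and $\alpha>0$ depend only on $d$. This gives a polynomial rate of stability in the theorem of Lev and Matolcsi on Fuglede's conjecture for convex bodies, and in the theorem of Venkov and McMullen.

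We then turn to Huang's quantitative Fuglede problem, which asks whether the excess density needed for a tight frame is comparable to the space wasted by the best packing. We prove that it is for all planar convex bodies. In every dimension each of the two quantities is bounded by a power of the other, and we show that the power cannot be chosen independently of the dimension.
\end{abstract}
\maketitle

\section{Introduction}
A set $K\subseteq\R^d$ of finite positive measure is \emph{spectral} if $L^2(K)$ has an orthogonal basis of exponentials. Fuglede conjectured in \cite{Fu74} that these are exactly the sets that tile $\R^d$ by translations. Both implications fail for general sets (\cite{Ta04}, \cite{KM06}). For convex bodies the conjecture was proved by Iosevich, Katz and Tao in the plane \cite{IKT03}, by Greenfeld and Lev for polytopes in $\R^3$ \cite{GL17}, and by Lev and Matolcsi in full generality \cite{LM22}. By the work of Venkov \cite{Ve54} and McMullen \cite{Mc80}, the bodies in question are the \emph{parallelohedra}, that is, the convex polytopes that tile by a lattice.

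For any other convex body one can ask by how much these properties fail. A \emph{weighted tight frame of exponentials} for $K$ consists of a locally finite set $\Lambda\subseteq\R^d$ and weights $w_\lambda>0$ such that
\begin{equation}\label{tight}
\sum_{\lambda\in\Lambda}w_\lambda|\widehat f(\lambda)|^2=\|f\|_2^2\quad\text{for all }f\in L^2(K).
\end{equation}
Following Huang \cite{Hu26}, let $\fr(K)$ be the infimum of $D^-(\Lambda)/|K|$ over all such frames, where $D^-$ is the lower Beurling density. Let $\ft(K)$ and $\fl(K)$ be the reciprocals of the translative and of the lattice packing density of $K$. These three numbers are affine invariants. The dual of a packing lattice gives a tight frame, so by Landau's density theorem \cite{La67},
\begin{equation}\label{chain}
1\le\fr(K)\le\fl(K)\qquad\text{and}\qquad1\le\ft(K)\le\fl(K).
\end{equation}

Huang showed that in a fixed dimension the \emph{sampling excess} $\fr-1$ and the \emph{packing excess} $\ft-1$ tend to zero together \cite[Proposition 14.1]{Hu26}. This statement carries no rate. The \emph{quantitative Fuglede problem} \cite[Section 1.4]{Hu26} asks whether there are positive constants $c_d,C_d$ such that
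\begin{equation}\label{problem}
c_d\,(\ft(K)-1)\le\fr(K)-1\le C_d\,(\ft(K)-1)
\end{equation}
for all convex bodies $K\subseteq\R^d$. We put
$$\delta(K)=\min\{\fr(K),\ft(K)\}-1.$$
Our main result supplies a polynomial rate in every dimension.

\begin{theorem}\label{main}
For every $d$ there exist $C,\alpha>0$ with the following property. For every convex body $K\subseteq\R^d$ there is a parallelohedron $P$ such that
$$|K\triangle P|\le C\,\delta(K)^\alpha\,|K|.$$
Moreover, $\fl(K)-1\le C\,\delta(K)^\alpha$.\qeddef
\end{theorem}

In the plane $\ft=\fl$ by a theorem of Rogers \cite{Ro51}, so the content of \eqref{problem} is its left inequality. This inequality says that no choice of irregular frequencies and weights can reduce the excess of the best lattice by more than a constant factor. We prove it, and thereby settle the problem for $d=2$.

\begin{theorem}\label{plane}
There is an absolute constant $c>0$ such that every convex body $K\subseteq\R^2$ satisfies
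$$c\,(\ft(K)-1)\le\fr(K)-1\le\ft(K)-1.\quad\diamondsuit$$
\end{theorem}

In high dimensions a power is unavoidable. The next result shows that the left inequality in \eqref{problem} fails there, even if $\ft-1$ is replaced by any fixed power of it. In particular, the exponent in the last assertion of Theorem \ref{main} has to depend on $d$.

\begin{theorem}\label{power}
For every integer $k\ge2$ there exist a dimension $d$, constants $c,C>0$, and centrally symmetric convex polytopes $K_\epsilon\subseteq\R^d$ such that, for all small $\epsilon>0$,
$$\fr(K_\epsilon)-1\le C\epsilon^{2k-1}\qquad\text{and}\qquad c\epsilon^2\le\ft(K_\epsilon)-1\le C\epsilon.\quad\diamondsuit$$
\end{theorem}

We do not determine the best exponent in any dimension $d\ge3$, and we do not decide \eqref{problem} for $d=3$. Our constants are not explicit.

The starting point of the proofs is the notion of weak tiling, which is due to Lev and Matolcsi \cite{LM22} and was developed further by Kolountzakis, Lev and Matolcsi \cite{KLM23}. We first obtain an approximate weak tiling whose local error is linear in $\delta(K)$. An $\varepsilon$-net argument then replaces $K$, again with a linear error, by a polytope with boundedly many facets. Finally, we make each obstruction in the Venkov--McMullen theorem effective, and use the {\L}ojasiewicz inequality to handle degenerating polytopes.

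Section \ref{prelim} collects notation and the known results that we use. Theorem \ref{main} is proved in Section \ref{results}. Section \ref{applications} treats the quantitative Fuglede problem and contains the proofs of Theorems \ref{plane} and \ref{power}.

\section{Preliminaries}\label{prelim}
We assume $d\ge2$, the case $d=1$ being trivial. We write $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(x)e(-\ip{\xi}{x})\,dx$. The open Euclidean ball with center $x$ and radius $r$ is $B(x,r)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. Inequalities between locally integrable functions hold almost everywhere.

A convex body $K$ is \emph{normalized} if $K=-K$, $B(0,1)\subseteq K$, and $|x|\le\sqrt d$ on $K$. By John's theorem, every centrally symmetric convex body has a normalized affine image. John's theorem also gives $\fl(K)\le C$ for all convex bodies. We refer to \cite{Sc14} for this and other standard facts of convexity.

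A \emph{ridge} of a polytope $P\subseteq\R^d$ is a face $G$ of dimension $d-2$. Given $G$, we use orthogonal coordinates $(x,y)\in\R^2\times\R^{d-2}$ in which $G$ is parallel to the second factor. The projection $\Pi$ of $P$ to $\R^2$ is the \emph{shadow} of $P$ along $G$. For $x\in\Pi$ we put $P_x=\{y:(x,y)\in P\}$ and write $|P_x|$ for its $(d-2)$-dimensional volume, which is $1$ if $d=2$. Thus $G=\{p\}\times P_p$ for a vertex $p$ of $\Pi$. The map $x\mapsto P_x$ is Lipschitz on $\Pi$ for the Hausdorff distance \cite{WW69}.

\begin{theorem}(\cite{Ve54}, \cite{Mc80})\label{VM}
A convex polytope is a parallelohedron if and only if it is centrally symmetric, its facets are centrally symmetric, and its shadow along every ridge has four or six sides.\qeddef
\end{theorem}

\begin{corollary}\label{criterion}
Let $P=-P$ be a convex polytope. Suppose that the shadow along every ridge has at most six sides, and that $|P_q|$ takes the same value at all vertices $q$ of that shadow. Then $P$ is a parallelohedron.
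\end{corollary}
\begin{proof}
Let $F$ be a facet and let $G\subseteq F$ be a ridge. Then $F$ lies over a side of the shadow along $G$. The face over the other endpoint of this side is a ridge contained in $F$, parallel to $G$ and of the same volume. Hence $F$ and $-F$ have the same surface area measure in dimension $d-1$. By Minkowski's uniqueness theorem $F$ is centrally symmetric, and Theorem \ref{VM} applies.
\end{proof}

We will also use the $\varepsilon$-net theorem for half-spaces, the {\L}ojasiewicz inequality, and a special case of the stability of the Brunn--Minkowski inequality.

\begin{theorem}(\cite{VC71}, \cite{HW87})\label{net}
For every $d$ and $\varepsilon>0$ there is an integer $M$ with the following property. The support of any Borel probability measure on $\R^d$ contains a set of at most $M$ points that meets every closed half-space of measure at least $\varepsilon$.\qeddef
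\end{theorem}

\begin{theorem}(\cite[Corollary 2.6.7]{BCR98})\label{loj}
Let $g\ge0$ be a continuous semialgebraic function on a compact semialgebraic set $X$, with nonempty zero set $Z$. Then there exist $A,\alpha>0$ such that $\operatorname{dist}(a,Z)\le A\,g(a)^\alpha$ for all $a\in X$.\qeddef
\end{theorem}

\begin{theorem}(\cite{FMP09})\label{BM}
Let $K$ be a convex body and put $K^*=\frac12(K-K)$. If $|K^*|\le(1+\delta)|K|$, then some translate $K'$ of $K$ satisfies $|K'\triangle(-K')|\le C\delta^{1/2}|K|$.\qeddef
\end{theorem}

The last fact in this section is standard. It reduces our problem to symmetric bodies.

\begin{lemma}\label{fourier}
Let $K$ be a convex body and let $\sigma=\sum_\lambda w_\lambda\delta_\lambda$. Then \eqref{tight} holds if and only if $\sigma$ is translation bounded and $\widehat\sigma=\delta_0$ in $\inte(K-K)$. Consequently,
\begin{equation}\label{symm}
\frac{\fr(K)}{\fr(K^*)}=\frac{\ft(K)}{\ft(K^*)}=\frac{\fl(K)}{\fl(K^*)}=\frac{|K^*|}{|K|}\in[1,1+\delta(K)].
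\end{equation}
\end{lemma}
\begin{proof}
Testing \eqref{tight} on modulations of $\one_K$ shows that $\sigma$ is translation bounded. By polarization and density, \eqref{tight} says that $\widehat\sigma-\delta_0$ annihilates the functions $f*\overline{g(-\,\cdot)}$ with $f,g\in C_c^\infty(\inte K)$. These span a dense subspace of $C_c^\infty(\inte(K-K))$, which proves the first assertion. Thus $K$ and $K^*$ have the same tight frames. They also have the same packing sets. This gives the equalities in \eqref{symm}. The bounds follow from the Brunn--Minkowski inequality and from \eqref{chain} applied to $K^*$.
\end{proof}

\section{Main Results}\label{results}
We prove Theorem \ref{main} after four lemmas. For spectral sets, the measure in the first lemma is the weak tiling of \cite{LM22}. What we add is the local estimate (c).

\begin{lemma}\label{weak}
Let $K=-K$ be a convex body and let $\delta=\delta(K)$. There is a positive measure $\mu=\delta_0+\nu$, with $\nu\ge0$, such that
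\begin{enumerate}
\item[(a)] $\nu(\inte 2K)=0$;
\item[(b)] $\mu(y+\inte K)\le1$ for all $y$, and in particular $\one_K*\mu\le1$;
\item[(c)] $\int_{K+y}(1-\one_K*\mu)\le\delta|K|$ for all $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to find a positive measure satisfying $\mu(\{0\})\ge1$, $\one_K*\mu\le1$ and (c). Indeed, $\one_K*\nu$ then vanishes on $K$, which gives (a), and (b) follows because $\one_{\inte K}*\mu$ is lower semicontinuous. These three properties pass to vague limits, and the second one provides vague compactness.

\emph{Packings.} Choose finite packings $K+\Lambda_n$ inside cubes $W_n$, with sides tending to infinity, such that $|W_n|/(|K|\,\#\Lambda_n)\to\ft(K)$. Put
$$\mu_n=\frac1{\#\Lambda_n}\sum_{\lambda,\lambda'\in\Lambda_n}\delta_{\lambda'-\lambda}.$$
Then $\mu_n(\{0\})=1$ and $\one_K*\mu_n\le1$. For fixed $y$, the integral in (c) is the average over $\lambda\in\Lambda_n$ of the volume of the part of $K+y+\lambda$ that the packing leaves uncovered. These sets have disjoint interiors and lie in $W_n+y$. So the average is at most
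$$\frac{|W_n|-|K|\,\#\Lambda_n+o(|W_n|)}{\#\Lambda_n}.$$
A vague limit of $\mu_n$ has the three properties with $\ft(K)-1$ in place of $\delta$.

\emph{Frames.} Let $\sigma=\sum w_\lambda\delta_\lambda$ satisfy \eqref{tight}, with $D^-(\Lambda)<\infty$. Choose cubes $W_n$, with sides tending to infinity, such that $\Lambda_n=\Lambda\cap W_n$ satisfies $\#\Lambda_n/|W_n|\to D^-(\Lambda)$. Put
$$s_n=\sigma(W_n),\qquad F_n(x)=\sum_{\lambda\in\Lambda_n}w_\lambda e(\ip{\lambda}{x}),\qquad d\mu_n=s_n^{-1}|F_n|^2\,dx.$$
Fix a small $r>0$ and a smooth $\phi$ supported in $B(0,r)$, with $0\le\phi\le1=\phi(0)$. Define $f_n$ by $\widehat f_n=\one_{W_n}*\widehat\phi$. Then $f_n$ is supported in $B(0,r)$, $f_n(0)=|W_n|$, and $\|f_n\|_2^2\le|W_n|$. Since $\sigma$ is translation bounded,
$$\int|\widehat f_n-\one_{W_n}|\,d\sigma=o(|W_n|).$$
By Lemma \ref{fourier}, $\int\widehat f_n\,d\sigma=f_n(0)$. Hence both $s_n$ and $\int F_n\overline{f_n}$ equal $(1+o(1))|W_n|$. The Cauchy--Schwarz inequality gives $\liminf\mu_n(B(0,r))\ge1$. So every vague limit of $\mu_n$ has mass at least $1$ at the origin.

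Next, consider the vectors $u_x=(\sqrt{w_\lambda}\,e(\ip{\lambda}{x}))_{\lambda\in\Lambda_n}$ and the matrices $G_y=\int_{K+y}u_xu_x^*\,dx$. Since \eqref{tight} also holds for $K+y$, we have $0\le G_y\le I$. Moreover,
$$|u_x|^2=s_n\qquad\text{and}\qquad\ip{G_0u_x}{u_x}=s_n\,(\one_K*\mu_n)(x).$$
It follows that $\one_K*\mu_n\le1$, and that
$$s_n\int_{K+y}(1-\one_K*\mu_n)=\operatorname{tr}\bigl((I-G_0)G_y\bigr)\le\operatorname{tr}(I-G_0)=\#\Lambda_n-|K|s_n.$$
A vague limit therefore satisfies (c) with right side $D^-(\Lambda)-|K|$. A second vague limit, along frames whose densities tend to $\fr(K)|K|$, completes the proof.
\end{proof}

\begin{lemma}\label{polytope}
There is an integer $M=M(d)$ with the following property. For every normalized convex body $K$ there is a tuple $a=(a_1,\dots,a_M)$ of vectors of length at most $1$ such that the polytope
\begin{equation}\label{Pa}
P(a)=\bigl\{x\in[-\sqrt d,\sqrt d\,]^d:\ |\ip{a_i}{x}|\le1\text{ for }1\le i\le M\bigr\}
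\end{equation}
satisfies $K\subseteq P(a)$ and $|P(a)\setminus K|\le C\delta(K)$.
\end{lemma}
\begin{proof}
Let $\mu=\delta_0+\nu$ be given by Lemma \ref{weak}. For $v\notin\inte2K$, let $a(v)$ be the shortest subgradient at $v$ of the norm whose unit ball is $K$. This is a Borel function with values in the polar body $K^\circ$, and $\ip{a(v)}{v}\ge2$. Therefore
\begin{equation}\label{separate}
\ip{a(v)}{x}\ge1\quad\text{for all }x\in K+v.
\end{equation}
Restrict $\nu$ to those $v$ for which $K+v$ meets the cube in \eqref{Pa}, and let $\nu'$ be the image of this restriction under $v\mapsto a(v)$. Its total mass is at most $C$, by (b). By Theorem \ref{net} there are $a_1,\dots,a_M\in K^\circ$ such that every closed half-space of $\nu'$-measure at least $\frac12$ contains one of them.

Clearly $K\subseteq P(a)$. If $x\in\inte P(a)$, then the set $\{b:\ip{b}{x}\ge1\}$ contains no $a_i$, so \eqref{separate} gives $(\one_K*\nu)(x)<\frac12$. Hence $1-\one_K*\mu>\frac12$ on $P(a)\setminus K$. The cube is covered by $C$ translates of $K$, so (c) gives the result.
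\end{proof}

For $P=P(a)$ we now define the \emph{defect}
$$\fd(P)=\inf_\mu\ \sup_{y\in\R^d}\int_{B(y,1)}|1-\one_P*\mu|.$$
Here $\mu$ runs over the measures $\delta_0+\nu$ with $\nu\ge0$ and $\mu(B(y,1))\le1$ for all $y$. Since $|P(a)\triangle P(b)|\le C|a-b|$, we have
\begin{equation}\label{lip}
|\fd(P(a))-\fd(P(b))|\le C_0|a-b|,
\end{equation}
with $C_0$ depending only on $d$. By Lemma \ref{weak}, the polytope in Lemma \ref{polytope} satisfies $\fd(P(a))\le C\delta(K)$. It remains to bound the defect from below.

We need some notation for this. Let $\Pi$ be the shadow of $P$ along a ridge. For a vertex $q$ of $\Pi$, let $C_q$ be the cone generated by $\Pi-q$. Suppose that $\Pi$ has $2m$ sides, where $m\in\{2,3\}$. Let $\tau_1,\dots,\tau_m,-\tau_1,\dots,-\tau_m$ be the side vectors in counterclockwise order, and let $p_j$ be the terminal point of the $j$th side, so that $p_{j+m}=-p_j$. Put $\Dc=\partial_{\tau_1}\cdots\partial_{\tau_m}$. Integrating along the two edges of each cone gives
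\begin{equation}\label{cone}
\int_{z+C_{p_j}}\Dc\phi=(Q_j\phi)(z)\qquad\text{for }\phi\in C_c^\infty(\R^2),\ z\in\R^2.
\end{equation}
Here $Q_{j+m}=Q_j$. If $m=2$, then $Q_1=-\det(\tau_1,\tau_2)$ and $Q_2=\det(\tau_1,\tau_2)$. If $m=3$, then $Q_j=-\det(\tau_j,\tau_{j+1})\,\partial_{\tau_{j+2}}$, with the indices of $\tau$ read modulo $3$. In both cases $Q_1+\dots+Q_m=0$, and this is the only linear relation among $Q_1,\dots,Q_m$. Hence the operator
$$Q=\sum_{j=1}^{2m}|P_{p_j}|\,Q_j$$
vanishes if and only if all the volumes $|P_{p_j}|$ are equal. It is a scalar or a directional derivative, and we write $\|Q\|$ for the length of its coefficient vector.

\begin{definition}\label{obstruction}
Let $P=P(a)$ and $0<\rho\le1$. A ridge $G=\{p\}\times P_p$ with shadow $\Pi$ is a \emph{$\rho$-obstruction} if (i), (ii), and at least one of (iii), (iv) hold.
\begin{enumerate}
\item[(i)] The map $x\mapsto P_x$ has Lipschitz constant at most $1/\rho$.
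\item[(ii)] Inside every disc of radius $\rho$ that meets $\Pi$, the polygon $\Pi$ coincides with $q+C_q$ for some vertex $q$.
\item[(iii)] We have $|P_p|\ge\rho$, and the open unit disc contains vectors $u_1,u_2,u_3$ and a set $J$ of at most $4(M+d)+1$ vectors with the following properties for all $0<h\le\rho$. The discs of radius $\rho h$ about $p+hu_1$ and $p+hu_2$ miss $\Pi$. Those about $p+hu$, $u\in J$, lie in $\Pi$. Every translate $T$ of $\Pi$ satisfies
\begin{equation}\label{certificate}
\one_T(p+hu_1)+\one_T(p+hu_2)\le\one_T(p+hu_3)+2\sum_{u\in J}\one_T(p+hu).
\end{equation}
\item[(iv)] The polygon $\Pi$ has four or six sides, and $\|Q\|\ge\rho$.\qeddef
\end{enumerate}
\end{definition}

Condition (iii) is a finite form of the overlap that excludes long belts in \cite{Ve54}, \cite{Mc80} and \cite{LM22}. Condition (iv) detects a facet that is not centrally symmetric. It plays the role of the Hadwiger functionals in \cite{KLM23}.

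\begin{lemma}\label{exists}
If $P=P(a)$ is not a parallelohedron, then it has a $\rho$-obstruction for some $\rho>0$.
\end{lemma}
\begin{proof}
Conditions (i) and (ii) hold for every ridge when $\rho$ is small. If all shadows have at most six sides, Corollary \ref{criterion} provides a ridge with $Q\ne0$. So assume that the shadow $\Pi$ along some ridge $\{p\}\times P_p$ has at least eight sides.

Let $e_0,e_1,e_2,e_3$ be consecutive sides with $e_1\cap e_2=\{p\}$. Let $z_i$ be the midpoint of $e_i$, and let $f_i$ be the linear functional equal to $1$ on $e_i$. The four outer normals lie in an open half-plane, so there is a vector $w$ with $f_i(w)>0$ for $0\le i\le3$. For a small $\eta>0$ put $u_j=z_j-p+\eta w$ for $j=1,2$. Let $u_3$ be a multiple of $w$ so large that
\begin{equation}\label{u3}
f_i(u_3-u_j)>0\qquad\text{for }0\le i\le3,\ j=1,2.
\end{equation}
Let $J$ consist of $\frac12(u_1+u_2)$ and of the vectors $u_j+\sqrt\eta\,(-z_j-q)$, where $j=1,2$ and $q$ is a vertex of $\Pi$ not on $-e_j$. For such $q$ we have $f_j(-z_j-q)<0$. Hence, for small $\eta$, the set $J$ lies in the interior of $C_p=\{f_1\le0,\ f_2\le0\}$, while $u_1,u_2\notin C_p$. We rescale all these vectors by a common factor so that they lie in the unit disc. It remains to prove \eqref{certificate} for small $h$.

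We may assume that $T$ contains $p+hu_j$ for some $j\in\{1,2\}$, and contains no point of $p+hJ$. By convexity it does not contain both $p+hu_1$ and $p+hu_2$. By (ii), there is a vertex $q$ such that $T$ contains the part of $p+hu_j+C_q$ lying in $B(p,h)$. Since $-z_j-q\in C_q$, the definition of $J$ forces $q\in-e_j$. Then $C_q$ is defined by two of the inequalities $f_i\ge0$, $0\le i\le3$. So $u_3-u_j\in C_q$ by \eqref{u3}, and $p+hu_3\in T$.
\end{proof}

\begin{lemma}\label{effective}
There exist $c_1>0$ and an integer $N\ge1$, depending only on $d$, such that $\fd(P)\ge c_1\rho^N$ whenever $P=P(a)$ has a $\rho$-obstruction.
\end{lemma}
\begin{proof}
Let $\mu=\delta_0+\nu$ be as in the definition of $\fd(P)$, and let $\varepsilon$ be the corresponding supremum. Write $v=(v',v'')\in\R^2\times\R^{d-2}$. For a function $\chi\ge0$ on $\R^{d-2}$ put
$$A_v(z)=\int_{P_z}\chi(y+v'')\,dy\quad(z\in\Pi),\qquad U(x)=\int(\one_P*\mu)(x,y)\,\chi(y)\,dy.$$
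Then
\begin{equation}\label{U}
U(x)=\int\one_\Pi(x-v')\,A_v(x-v')\,d\mu(v).
\end{equation}
By (i) and the convexity of the fibers, $|P_z\triangle P_{z'}|\le C|z-z'|/\rho$.

\smallskip
\emph{Case 1: condition \textup{(iii)} holds.} Take $\chi=|P_p|^{-1}\one_{P_p}$, so that $\chi\le1/\rho$ and $A_0(p)=1$. Each $A_v$ has Lipschitz constant at most $C/\rho^2$ on $\Pi$. Let $0<h\le\rho$. Since $\int_{B(p,2h)}|U-1|\le C\varepsilon/\rho$, there is a vector $s$ with $|s|<\rho h$ such that
$$|U(x_u)-1|\le\eta:=C\varepsilon\rho^{-3}h^{-2}$$
at all the points $x_u=p+s+hu$ with $u\in J\cup\{u_1,u_2,u_3\}$. Let $V$ be the integral in \eqref{U} with $\nu$ in place of $\mu$. Then
$$V(x_{u_1}),V(x_{u_2})\ge1-\eta,\qquad V(x_{u_3})\le1+\eta,$$
and $V(x_u)\le\eta+Ch/\rho^2$ for $u\in J$.

Only those $v$ in a bounded set, of $\nu$-measure at most $C$, contribute to these values. For each such $v$, the numbers $A_v(x_u-v')$ with $x_u\in\Pi+v'$ all lie within $Ch/\rho^2$ of a single number $\bar A_v\ge0$. Apply \eqref{certificate} to $T=\Pi+v'-s$, multiply by $\bar A_v$, and integrate against $\nu$. We obtain
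$$2\le1+C\eta+Ch/\rho^2.$$
The choice $h=c\rho^2$ gives $\varepsilon\ge c\rho^7$.

\smallskip
\emph{Case 2: condition \textup{(iv)} holds.} We will test $U$ against a function of mean zero, chosen so that the result is essentially the integral of a positive bump against a positive measure.

Fix a smooth $\zeta\colon[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$, $|t\zeta'(t)|\le\frac18$, and $\zeta=0$ on $[L,\infty)$. Here $L$ is an absolute constant. If $Q$ is a scalar, put $\phi(x)=\operatorname{sgn}(Q)\,\zeta(|x|)$. If $Q=\|Q\|\,\partial_w$ with $|w|=1$, put $\phi(x)=\ip{x}{w}\,\zeta(|x|)$. In both cases $Q\phi=\|Q\|\psi$, where
\begin{equation}\label{psi}
\psi=1\text{ on }B(0,1),\qquad\psi\ge-\tfrac18,\qquad\psi=0\text{ outside }B(0,L).
\end{equation}
Let $R\ge1$ and $0<h\le\rho/L$; both are chosen below. Take $\chi(y)=e^{-|y|/R}$. For $n\in\Z^m$ put $\omega(n)=e^{-|n|/R}$ and $x_n=n_1p_1+\dots+n_mp_m$. Define
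$$S=\sum_{n\in\Z^m}\omega(n)\int U(x)\,h^{-2}(\Dc\phi)\Bigl(\frac{x-x_n}h\Bigr)dx.$$
Since $\int\Dc\phi=0$, we may replace $U$ by $U-1$. As $m\le3$, this gives
\begin{equation}\label{upper}
|S|\le C\varepsilon h^{-2}R^{d+1}.
\end{equation}

For a lower bound, let $\beta$ be the positive measure on $\R^2$ given by
$$\int f\,d\beta=\sum_n\omega(n)\int f(v'-x_n)\,\chi(v'')\,d\mu(v),$$
and put $b(t)=\beta(B(0,t))$. The atom of $\mu$ at the origin and the local bound on $\mu$ give
\begin{equation}\label{b}
1\le b(t)\le C(1+t)^2R^{d+1}\qquad\text{for all }t>0.
\end{equation}
The function $A_v$ has Lipschitz constant at most $C\chi(v'')/\rho$, and
$$A_v(p_j)=\chi(v'')\bigl(|P_{p_j}|+O(1/R)\bigr).$$
On a disc $B(z_0,Lh)$ that meets $\Pi$, replace $A_v$ by one of its values there, namely its value at the vertex if the disc contains one. By (ii) and \eqref{cone},
$$\int_\Pi A_v(z)\,h^{-2}(\Dc\phi)\Bigl(\frac{z-z_0}h\Bigr)dz=\sum_{j=1}^{2m}A_v(p_j)\,(Q_j\phi)\Bigl(\frac{p_j-z_0}h\Bigr)+O\Bigl(\frac{h\chi(v'')}\rho\Bigr),$$
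and all terms vanish unless $|z_0|\le C$. We insert \eqref{U} into $S$ and use this formula with $z_0=x_n-v'$. We have $x_n-p_j=x_{n'}$, where $n'-n$ is a unit vector depending only on $j$, and $\omega(n)=\omega(n')(1+O(1/R))$. After shifting the summation index in the $j$th term, we obtain
$$S\ge\|Q\|\int\psi(z/h)\,d\beta(z)-\frac{C_1}R\,b(Lh)-\frac{C_1hR^{d+1}}\rho,$$
where $C_1\ge1$ depends only on $d$.

Put $R=8C_1/\rho$ and $h_0=\rho^2/(4C_1R^{d+1})$. By \eqref{b}, there is an integer $i$ with $1\le i\le\log_2(CR^{d+1})$ such that $h=h_0L^{-i}$ satisfies $b(Lh)\le2b(h)$. Since $L$ is absolute, $h\ge c\rho^C$. By \eqref{psi}, $\int\psi(z/h)\,d\beta(z)\ge\frac34b(h)$. Therefore
$$S\ge\tfrac34\rho\,b(h)-\tfrac14\rho\,b(h)-\tfrac14\rho\ge\tfrac14\rho.$$
Comparison with \eqref{upper} gives $\varepsilon\ge c\rho^C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the compact set of parameters $a$ in Lemma \ref{polytope}. Let $\Sigma$ be the set of pairs $(a,\rho)$ such that $P(a)$ has a $\rho$-obstruction. The polytopes $P(a)$ have finitely many combinatorial types, and the volumes of their faces are semialgebraic functions of their vertices. So Definition \ref{obstruction} is a first order condition on $(a,\rho)$, and $\Sigma$ is semialgebraic by the Tarski--Seidenberg theorem. Define
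$$g(a)=\max\Bigl\{0,\ \sup_{(b,\rho)\in\Sigma}\bigl(c_1\rho^N-C_0|a-b|\bigr)\Bigr\},\qquad a\in X.$$
This function is semialgebraic and Lipschitz. By Lemma \ref{effective} and \eqref{lip}, $g(a)\le\fd(P(a))$. By Lemma \ref{exists}, $P(b)$ is a parallelohedron whenever $g(b)=0$. The cube $P(0)$ has defect zero, so $g(0)=0$. Let $\alpha$ be the exponent that Theorem \ref{loj} gives for $g$. We may decrease it so that $\alpha\le\frac12$.

Now let $K$ be a convex body and let $\delta=\delta(K)$, so that $\delta\le C$. By affine invariance we may assume that $K^*$ is normalized. By \eqref{symm}, $\delta(K^*)\le\delta$. Lemma \ref{polytope} gives $a\in X$ with
$$K^*\subseteq P(a),\qquad|P(a)\setminus K^*|\le C\delta,\qquad g(a)\le\fd(P(a))\le C\delta.$$
Hence there is a zero $b$ of $g$ with $|a-b|\le C\delta^\alpha$. The parallelohedron $P=(1+C|a-b|)P(b)$ contains $K^*$, and by \eqref{symm},
$$|P|\le(1+C\delta^\alpha)|K^*|\le(1+C\delta^\alpha)|K|.$$
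A tiling lattice of $P$ is a packing lattice of $K^*$, and so of $K$. Thus $\fl(K)-1\le C\delta^\alpha$.

Finally, let $K'$ be the translate of $K$ given by Theorem \ref{BM}. The set $K'\cap(-K')$ lies in $K^*\subseteq P$ and has volume at least $(1-C\delta^{1/2})|K|$. Hence $|K'\triangle P|\le C\delta^\alpha|K|$, and a translate of $P$ is the required parallelohedron.
\end{proof}

\section{Applications}\label{applications}
We now apply these results to the quantitative Fuglede problem.

\subsection{The problem in the plane}
Since the errors in Lemmas \ref{weak} and \ref{polytope} are linear, they can be used to obtain the exponent $1$. We prove the following statement, which contains Theorem \ref{plane} by \eqref{chain} and the equality $\ft=\fl$ of \cite{Ro51}. Step 3 below is a weighted version of the volume argument of Hadwiger \cite{Ha57} and Groemer \cite{Gr61} for the number of translates that can touch a convex body.

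\begin{theorem}\label{planar}
There is an absolute constant $C$ such that every convex body $K\subseteq\R^2$ satisfies $\fl(K)-1\le C\delta(K)$.
\end{theorem}
\begin{proof}
By \eqref{symm} it suffices to treat normalized bodies. Suppose that there are normalized bodies $K_n$ with $\lambda_n:=\fl(K_n)-1>0$ and $\delta(K_n)=o(\lambda_n)$. By Lemma \ref{polytope}, there are origin-symmetric convex polygons $P_n\supseteq K_n$, with boundedly many sides, such that
$$E_n:=|P_n\setminus K_n|=o(\lambda_n).$$
Let $2m$ be the smallest number of sides for which such polygons exist along some subsequence, and pass to that subsequence. The $P_n$ are uniformly bounded, since they contain the unit disc and have bounded area. Parallelograms and symmetric hexagons tile by lattices, so $m\le3$ would give $\lambda_n\le E_n/|K_n|$. Hence $m\ge4$.

From now on we mostly omit the index $n$ and pass to subsequences freely. We write $\ell(e)$ for the length of a side $e$ of $P$, and $z_e$ for its midpoint.

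\smallskip
\emph{Step 1: no side can be removed cheaply.} We claim that
\begin{equation}\label{kink}
\ell(e)^2\gamma\ge c\lambda
\end{equation}
for every side $e$ and for the exterior angle $\gamma$ at either endpoint of $e$. In this proof the constants may depend on the sequence, but not on $n$.

Otherwise $\ell(e)^2\gamma=o(\lambda)$ along a subsequence. Let $\gamma'$ be the exterior angle at the other endpoint. Since $B(0,1)\subseteq P\subseteq B(0,C)$, every outer normal at a boundary point $x$ makes an angle at most $\frac\pi2-c$ with $x$. We may assume that $\ell(e)\to0$ or $\gamma\to0$, and in either case $\gamma+\gamma'\le\pi-c$. Removing the sides $\pm e$ and extending their neighbors then adds two triangles, each of area
$$\frac{\ell(e)^2\sin\gamma\,\sin\gamma'}{2\sin(\gamma+\gamma')}\le C\ell(e)^2\gamma=o(\lambda).$$
This contradicts the minimality of $m$, and \eqref{kink} follows.

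The direction of any side not parallel to $e$ differs from that of $e$, modulo $\pi$, by at least the smaller exterior angle at the endpoints of $e$. So \eqref{kink} gives
\begin{equation}\label{sine}
|\sin\angle(e,e')|\ge\frac{c\lambda}{\min\{\ell(e),\ell(e')\}^2}\qquad\text{for nonparallel sides }e,e'.
\end{equation}

\smallskip
\emph{Step 2: every side has its own neighbors.} Let $\mu=\delta_0+\nu$ be the measure that Lemma \ref{weak} gives for $K$. Choose $\theta\to0$ so slowly that $\delta(K)=o(\theta^2\lambda)$. On the outer side of each $e$, place a rectangle of height $\theta\lambda/\ell(e)$ whose base has length $\theta\ell(e)$ and is centered at $z_e$. Its area is $\theta^2\lambda$, and its diameter tends to zero by \eqref{kink}. By Lemma \ref{weak}(c), it contains a point $x_e$ such that
$$A_e=\{v\notin\inte2K:\ x_e\in K+v\}$$
satisfies $\nu(A_e)\ge1-o(1)$.

We claim that the sets $A_e$ are pairwise disjoint for large $n$. If $v\in A_e\cap A_{e'}$, then $K+v$ contains $x=\frac12(x_e+x_{e'})$ and misses $\inte K$. So it suffices to show that $x\in\inte K$ for $e\ne e'$. If $e'=-e$, then $x\to0$. Otherwise consider the parallelogram $\frac12(e+e')\subseteq P$. By \eqref{sine}, its area is at least $c\lambda$. Also by \eqref{sine}, the vectors $x_e-z_e$ and $x_{e'}-z_{e'}$ have coordinates $O(\theta)$ in the basis formed by the side vectors of $e$ and $e'$. Thus every half-plane containing $x$ contains a fixed proportion of the parallelogram. Since $E=o(\lambda)$, every such half-plane meets $\inte K$. Hence $x\in\inte K$.

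\smallskip
\emph{Step 3: the limit is a parallelogram.} We may assume that all vertices of $P_n$ converge. Then $P_n$ and $K_n$ converge to a symmetric polygon $P_\infty$. We may also assume that the restriction of $\nu$ to each $A_e$ converges weakly to a measure $\nu_e$. It has mass at least $1$ and is carried by
\begin{equation}\label{carrier}
(z_e^\infty+P_\infty)\cap\partial(2P_\infty),\qquad\text{where }z_e^\infty=\lim z_e.
\end{equation}
Put $\nu_\infty=\sum_e\nu_e$. By Step 2, the function $\one_{P_\infty}*(\delta_0+\nu_\infty)$ is at most $1$, and it vanishes outside $3P_\infty$. Integration gives
$$1+2m\le1+\nu_\infty(\R^2)\le9.$$
So $m=4$, $\nu_\infty$ has mass $8$, and this function equals $1$ on $3P_\infty$.

Let $p$ be a vertex of $P_\infty$. As $x\to3p$, the sets $(x+P_\infty)\cap2P_\infty$ shrink to $\{2p\}$. Hence $\nu_\infty(\{2p\})\ge1$. Next let $S$ be a side of $P_\infty$. There is an $e$ with $z_e^\infty$ in the relative interior of $S$. For every such $e$, \eqref{carrier} shows that $\nu_e$ is carried by the relative interior of $2S$.

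Since the total mass is $8$, the polygon $P_\infty$ is a parallelogram, and each vertex and each open side of $2P_\infty$ has mass exactly $1$. For each $S$ there is therefore exactly one $e$ as above, and this side converges to the whole of $S$. Each of the other four sides $e$ shrinks to a vertex $p$. Its measure $\nu_e$ is carried by the vertices of $2P_\infty$, and so by $\{2p\}$, in view of \eqref{carrier}.

\smallskip
\emph{Step 4: three families do not fit along one side.} Let $e_1$ be a side of $P$ that converges to a side of $P_\infty$, and let $f=f_n$ be the linear functional equal to $1$ on $e_1$. Let $e_2,e_3,e_4$ be the sides that follow $e_1$ and precede $-e_1$. Their union converges to a side $S$ of $P_\infty$. Let $g$ be the linear functional equal to $1$ on $S$. By Step 3, the measures $\nu_{e_2},\nu_{e_3},\nu_{e_4}$ are carried by $2S$. Hence
$$A=\bigl\{v\in A_{e_2}\cup A_{e_3}\cup A_{e_4}:\ |g(v)-2|\le\tfrac14\bigr\}$$
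satisfies $\nu(A)\ge3-o(1)$.

For $e\in\{e_2,e_3,e_4\}$, the variation of $f$ along $e$ is at least $c\lambda/\ell(e)$, by \eqref{sine}. Since $|f|\le1$ on $e$, the choice of $x_e$ gives $|f(x_e)|\le1-\eta$, where $\eta=c\lambda<1$. So $|f(v)|\le2-\eta$ on $A$. After changing the sign of $f$ if necessary, the set $A^+=\{v\in A:f(v)\ge0\}$ satisfies $\nu(A^+)\ge\frac32-o(1)$.

For large $n$ we have $P\supseteq\operatorname{conv}(e_1\cup-e_1)\supseteq\{|f|\le1,\ |g|\le\frac12\}$. Consequently, for every $v\in A^+$, the polygon $P+v$ contains
$$W=\{1-\eta\le f\le1,\ |g-2|\le\tfrac14\}.$$
By Lemma \ref{weak}(b),
$$|W|\ge\int_W\one_K*\nu\ge\bigl(\tfrac32-o(1)\bigr)\bigl(|W|-E\bigr).$$
This is impossible, because $|W|\ge c\lambda$ and $E=o(\lambda)$.
\end{proof}

\subsection{The problem in higher dimensions}
Theorem \ref{main} and \eqref{chain} give the following form of \eqref{problem} in every dimension.

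\begin{corollary}\label{holder}
For every $d$ there exist $c,C,\alpha>0$ such that every convex body $K\subseteq\R^d$ satisfies
$$c\,(\ft(K)-1)^{1/\alpha}\le\fr(K)-1\le C\,(\ft(K)-1)^\alpha.\quad\diamondsuit$$
\end{corollary}

It remains to prove Theorem \ref{power}, which shows that $\alpha$ must depend on $d$ here as well. The idea of using orthogonal sign vectors to separate spectrality from tiling is Tao's \cite{Ta04}. We build such vectors into very small facets of a convex polytope.

\begin{proof}[Proof of Theorem \ref{power}]
By a theorem of Frankl and R\"odl \cite{FR87}, there is $c_0>0$ such that, for $n$ divisible by $4$, a subset of $\{\pm1\}^n$ without two orthogonal vectors has at most $(2-c_0)^n$ elements. So we can fix $n$ such that every coloring of $\{\pm1\}^n$ with $2n$ colors gives the same color to two orthogonal vectors. In this proof the constants may depend on $k$.

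\smallskip
\emph{The construction.} Put $d=2^nk$. Divide the coordinates of $\R^d$ into blocks of size $k$, indexed by $z\in\{\pm1\}^n$, and let $b_z$ be the indicator vector of the block $z$. Let $H=\{x\in\R^d:\sum x_i=0\}$ and $\Gamma=\Z^d\cap H$. Put
$$V=\{b_z-b_{z'}:\ip{z}{z'}=0\}\subseteq\Gamma,\qquad q_\epsilon(x,x')=\ip{x}{x'}-\epsilon\sum_z\ip{b_z}{x}\ip{b_z}{x'}.$$
The Voronoi cell
$$P_\epsilon=\{x\in H:\ 2q_\epsilon(w,x)\le q_\epsilon(w,w)\text{ for all }w\in\Gamma\}$$
tiles $H$ by $\Gamma$. For $\epsilon=0$ it is $P_0=\{x\in H:x_i-x_j\le1\text{ for all }i,j\}$. The facets of $P_0$ correspond to the \emph{roots}, that is, the differences of two distinct coordinate vectors. Its ridges correspond to pairs of roots whose difference is a root, and all its dihedral angles equal $2\pi/3$.

Let $I=[-\frac12,\frac12]$. Define $K_\epsilon\subseteq H\times\R\cong\R^d$ as the set of $(x,y)\in H\times I$ such that
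$$2q_\epsilon(w,x)\le q_\epsilon(w,w)+\epsilon\,(1-2n|y|)\,\one_V(w)\qquad\text{for all }w\in\Gamma.$$
For small $\epsilon$ only a fixed finite set of these inequalities matters. The set $K_\epsilon$ is a symmetric convex polytope lying between the dilates of $P_0\times I$ by $1-C\epsilon$ and $1+C\epsilon$. Hence $\ft(K_\epsilon)-1\le C\epsilon$.

For $v=b_z-b_{z'}\in V$, the maximum of $\ip{v}{x}$ on $P_0$ is $k=\frac12|v|^2$. It is attained only where $x$ is constant on each of the two blocks, with difference $1$. This is a face of codimension $2k-1\ge3$. Every horizontal slice of $K_\epsilon$ therefore agrees with $P_\epsilon$ outside the $C\epsilon$-neighborhoods of these faces. In particular,
\begin{equation}\label{volume}
|K_\epsilon|=|P_\epsilon|+O(\epsilon^{2k-1}).
\end{equation}

We also need the following fact.
\begin{equation}\label{margin}
\text{If }v\in V\text{ and }|s|\le\tfrac1{2n},\text{ then }B\bigl((v,s),c\epsilon\bigr)\subseteq2K_\epsilon.
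\end{equation}
To see this, note that $2K_\epsilon$ consists of the points $(x,s)$ with $|s|\le1$ and
\begin{equation}\label{double}
q_\epsilon(w,x)\le q_\epsilon(w,w)+\epsilon\,(1-n|s|)\,\one_V(w)\qquad\text{for all }w\in\Gamma.
\end{equation}
At the point $(v,s)$, the inequality for $w=v$ has slack at least $\epsilon/2$. For $w\ne0,v$, the slack is at least $\frac14(q_\epsilon(u,u)-q_\epsilon(v,v))$, where $u=v-2w\ne\pm v$. If $|u|^2>2k$, this is at least $c$. Otherwise $u$ has entries $\pm1$ on the two blocks supporting $v$, vanishes elsewhere, and has sum zero. Then $\sum_z\ip{b_z}{u}^2\le2(k-2)^2$, whereas $\sum_z\ip{b_z}{v}^2=2k^2$. So the slack is at least $2\epsilon$, and \eqref{margin} follows.

\smallskip
\emph{A tight frame.} For $1\le j\le n$, choose a vector in $\R^d$ whose inner product with each $b_z$ is $0$ if $z_j=1$ and $\frac12$ if $z_j=-1$. Let $\xi_j$ be its projection to $H$, and extend $j\mapsto\xi_j$ periodically to $\Z$. Let $\Gamma^*$ be the dual lattice of $\Gamma$ in $H$. The set
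$$\Lambda=\{(\xi_j+\xi,\,j):\ \xi\in\Gamma^*,\ j\in\Z\}$$
has density $|P_\epsilon|$. Let $\sigma$ give each of its points the weight $|P_\epsilon|^{-1}$. By Poisson summation, $\widehat\sigma$ is carried by $\Gamma\times\frac1n\Z$, and its mass at $(w,s)$ is
$$\frac1n\sum_{j=1}^ne\bigl(-\ip{\xi_j}{w}-js\bigr).$$
By \eqref{double}, a point $(w,s)$ of this lattice can lie in $\inte2K_\epsilon$ only if $w=0$ and $|s|<1$, or if $w=b_z-b_{z'}\in V$ and $s=0$. In the first case the mass is $1$ for $s=0$ and $0$ otherwise. In the second case it is $\ip{z}{z'}/n=0$. By Lemma \ref{fourier} and \eqref{volume},
$$\fr(K_\epsilon)\le|P_\epsilon|/|K_\epsilon|\le1+C\epsilon^{2k-1}.$$

\smallskip
\emph{Packings.} Suppose that $\ft(K_\epsilon)-1=o(\epsilon^2)$ along a sequence $\epsilon\to0$. By averaging over translations of nearly optimal packings, we find horizontal hyperplanes, and balls in them with radii tending to infinity, in which the uncovered $(d-1)$-dimensional volume is $o(\epsilon^2)$. We may take the hyperplane to be $H\times\{0\}$, and assume that it contains no horizontal facet of a body in the packing. It is packed by translated slices of $K_\epsilon$. Along a subsequence, and after horizontal translations, these packings converge locally to a tiling of $H$ by translates of $P_0$ that contains $P_0$.

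This tiling is $P_0+\Gamma$. Indeed, at a generic point of a ridge of a tile, the tiles have angles $2\pi/3$ or $\pi$. One of these is $2\pi/3$ and their sum is $2\pi$, so none is $\pi$. A facet of a neighboring tile that overlaps a given facet therefore cannot cross its relative boundary. The two facets are translates of each other, so they coincide, and neighboring tiles differ by roots.

Thus for each fixed $w\in\Gamma$ and small $\epsilon$, the packing contains a body with center $(w+r_w,\,y_w)$, where $r_w=o(1)$ and $|y_w|<\frac12$. We claim that
\begin{equation}\label{rigid}
r_w-r_{w'}=o(\epsilon)\qquad\text{for all fixed }w,w'\in\Gamma.
\end{equation}
Let $w,w',w''$ differ pairwise by roots. The corresponding tiles of $P_0+\Gamma$ share a ridge. In a small fixed ball about a relative interior point of this ridge, the tiling $P_\epsilon+\Gamma$ consists of three wedges. Our packing consists there of the same wedges, translated by $r_w,r_{w'},r_{w''}$.

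Project along the common edge of the wedges to the plane of the triangle $ww'w''$. This projection is $q_\epsilon$-orthogonal. Let $\gamma$ be the diameter of the set of the three translated apexes. The three translated planar wedges do not overlap near their apexes, and they cannot tile a disc containing these apexes unless $\gamma=0$, since their angles are close to $2\pi/3$. By scaling and compactness, they leave an area at least $c\gamma^2$ uncovered in a disc of radius $2\gamma$ about an apex. Hence $\gamma=o(\epsilon)$. As $w''$ varies, these planes span $H$. This proves \eqref{rigid} when $w-w'$ is a root, and the roots generate $\Gamma$.

Finally, fix $z^0\in\{\pm1\}^n$ and put $w_z=b_z-b_{z^0}\in\Gamma$. Divide $I$ into $2n$ intervals of equal length, and color $z$ by an interval containing $y_{w_z}$. Two orthogonal vectors $z,z'$ receive the same color. By \eqref{rigid}, the centers of the two corresponding bodies differ by $(v+o(\epsilon),s)$, where $v=b_z-b_{z'}\in V$ and $|s|\le\frac1{2n}$. By \eqref{margin} these bodies overlap. This contradiction proves that $\ft(K_\epsilon)-1\ge c\epsilon^2$.
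\end{proof}

\end{document}
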